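\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ball}{\overline{\mathbb B}^{\,N}(1)}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Small Normal Curvature and Linking with a Systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chow and Wan that, for $m=2,3$, the Veronese embedding is the unique minimizer of normal curvature among immersions of $\RP^m$ into a Euclidean unit ball. The proof uses no scalar curvature, minimal surfaces, or Ricci flow. It rests on the observation that a lifted systole links the intersection of two distance spheres while staying far from it. The argument applies whenever the fundamental group has torsion. It therefore also removes Ricci flow with surgery from the classification of orientable three-manifolds with normal curvature at most $\sqrt{3/2}$.
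\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth immersion $F:M^m\looparrowright\ball\subset\R^N$ of a closed connected manifold, with induced metric $g$ and second fundamental form $A$. Its normal curvature is
\[
 \kappa(F):=\max_{|v|_g=1}|A(v,v)|.
\]
Gromov asked how small $\kappa(F)$ can be for a given $M$ \cite{Gromov}. For $\RP^m$ the expected minimizer is the Veronese embedding into the unit sphere of the traceless symmetric matrices,
\begin{equation}\label{eq:veronese}
 V_m([q])=\sqrt{\frac{m+1}{m}}\left(qq^{\mathsf T}-\frac{I}{m+1}\right)\in\Sym_0(m+1),
 \qquad q\in S^m .
\end{equation}
We call $F$ \emph{congruent} to $V_m$ if $F=L\circ V_m\circ\varphi$ for a diffeomorphism $\varphi:M\to\RP^m$ and a linear isometric embedding $L:\Sym_0(m+1)\to\R^N$. Petrunin raised the question of the optimality of $V_m$ and settled the case $m=2$ \cite{PetruninVeronese}. Chow and Wan settled $m=3$ \cite[Theorem~1.1]{ChowWan}. We give a short proof of their theorem.

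\begin{theorem}\label{thm:main}
Let $m\in\{2,3\}$, and let $F:\RP^m\looparrowright\ball$ be a smooth immersion. Then
\[
 \kappa(F)^2\ge\frac{2m}{m+1},
\]
with equality if and only if $F$ is congruent to $V_m$.
\end{theorem}

The proof in \cite{ChowWan} bounds the scalar curvature of a conformal metric from below. It then applies Pu's inequality \cite{Pu} and the theorems of Bray--Brendle--Eichmair--Neves on area-minimizing projective planes \cite{BBEN}, whose rigidity part uses Ricci flow. The equality case also needs the Little--Sakamoto classification \cite{Little,Sakamoto}. Our proof needs none of these. Besides textbook Riemannian geometry, it uses only Fenchel's theorem that a closed curve in $\R^N$ has total curvature at least $2\pi$ \cite{Milnor}.

The same argument shortens the proof of the classification in \cite[Theorem~1.2]{ChowWan}, which had been conjectured by Chodosh and Li \cite[Remark~3]{ChodoshLi}.

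\begin{theorem}\label{thm:classification}
A closed, connected, orientable three-manifold $X$ admits an immersion $F$ into some $\ball$ with $\kappa(F)^2\le3/2$ if and only if it is diffeomorphic to $S^3$, $\RP^3$, or $S^2\times S^1$. Only $S^3$ admits one with $\kappa(F)^2<3/2$.
\end{theorem}

Both theorems are deduced from the following statement.

\begin{theorem}\label{thm:torsion}
Let $M^m$ be closed and connected, $m\ge2$, and suppose that $\pi_1(M)$ contains a nontrivial element of finite order. Put
\[
 \rho=\sqrt{4/3}\quad\text{if }m=2,\qquad \rho=\sqrt{3/2}\quad\text{if }m\ge3 .
\]
If $F:M\looparrowright\ball$ is a smooth immersion with $\kappa(F)\le\rho$, then $m\in\{2,3\}$ and $F$ is congruent to $V_m$.
\end{theorem}

It also extends \cite[Corollary~1.5]{ChowWan}, on spherical three-space forms, to every dimension $m\ge3$.

\begin{corollary}\label{cor:all}
If $M^m$ is closed, connected, and not simply connected, with $m\ge3$, then every smooth immersion $F:M\looparrowright\ball$ has $\kappa(F)^2\ge3/2$. When $\pi_1(M)$ is finite, equality forces $m=3$ and $F$ congruent to $V_3$.
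\end{corollary}

\begin{remark}
The constant $3/2$ is attained by $S^{m-1}\times S^1$ for every $m\ge3$ \cite[Theorem~1]{ChodoshLi}. We do not obtain the conjectured constant for $\RP^m$ when $m\ge4$. The intrinsic scalar--systolic inequality of \cite[Theorem~1.3]{ChowWan} is neither used nor reproved here.
\end{remark}

Here is the idea for $\RP^3$. Rescale so that the normal curvatures are at most one and the ball has radius $\sqrt{3/2}$. A shortest noncontractible geodesic, traversed twice, lifts to a loop $\Gamma$ in $S^3$. Take $a,b\in\Gamma$ at distance $\pi$, and let $K$ be the set of points at distance $\pi$ from both. The triangle inequality shows that $K$ links $\Gamma$ and lies more than $\pi/2$ away from it. On the other hand, $F(K)$ lies in an open ball of radius one unless the arc $ab$ is mapped to a unit semicircle. Inside such a ball, a gradient flow would shrink $K$ to finitely many points along paths of length at most $\pi/2$, and so undo the link. Hence the arc is mapped to a semicircle. Since linking is stable under perturbation, this conclusion spreads to every geodesic.

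The closest precedent is Petrunin's sphere theorem \cite{PetruninVeronese}. We take from it the use of the bow lemma to produce three mutually distant points, which is our estimate for $m=2$. We also take the plan, credited there to Mendes, of proving rigidity by showing that all geodesics are circles. The new step is the linking argument, which reaches the constant $3/2$. The winding number of a pair of distance functions is in the spirit of Petty's construction of equilateral sets in normed spaces \cite{Petty}. Duan and Tian \cite{DuanTian} propagate extremal semicircles in codimension two, by a different mechanism. Our last step, the identification of $V_m$, is a special case of \cite{Little,Sakamoto}, for which we give a direct proof.

\section{The normal curvature--linking bridge}\label{sec:bridge}

In this section and the next, $M$ is as in Theorem~\ref{thm:torsion} and $F$ is replaced by $\rho F$. Thus
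\begin{equation}\label{eq:normalization}
 |A(v,v)|\le|v|^2,\qquad |F|\le\rho .
\end{equation}
Let $\Mt$ be the universal cover, with distance function $d$. We keep the names $F$, $g$, and $A$ for the lifts to $\Mt$. Geodesics have unit speed. If $\gamma$ is a geodesic, then $x=F\circ\gamma$ satisfies $|x'|=1$ and $|x''|=|A(\dot\gamma,\dot\gamma)|\le1$.

We start with a classical special case of Schur's bow lemma.

\begin{lemma}\label{lem:bow}
If a geodesic of length $\pi$ joins $a$ to $b$, then $|F(a)-F(b)|\ge2$. In the case of equality, $F$ maps the geodesic to a semicircle of radius one.
\end{lemma}

\begin{proof}
Let $x:[-\pi/2,\pi/2]\to\R^N$ be the image curve. Its tangent $x'$ moves on the unit sphere with speed at most one, so
\[
 |F(b)-F(a)|\ge\int_{-\pi/2}^{\pi/2}\langle x'(t),x'(0)\rangle\,dt
 \ge\int_{-\pi/2}^{\pi/2}\cos t\,dt=2 .
\]
At equality, each half of $x'$ is a minimizing great-circle arc traversed at unit speed. The halves lie on one great circle because $x''$ is continuous at $0$. Integrating gives a unit semicircle.
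\end{proof}

We say that a loop $\Gamma$ in $\Mt$ \emph{encircles} a compact set $K\subset\Mt$ if
\[
 d(K,\Gamma)>\pi/2
 \qquad\text{and}\qquad
 \Gamma\text{ is not contractible in }\Mt\setminus K .
\]
An encircled set is nonempty, since $\Mt$ is simply connected.

\begin{lemma}\label{lem:unlink}
Let $m\ge3$. If $K\subset\Mt$ is compact and $F(K)$ lies in an open ball of radius one, then no loop encircles $K$.
\end{lemma}

\begin{proof}
Let $c$ be the center of the ball, and put $u=\frac12(1-|F-c|^2)$. Then $u>0$ on $K$, and every unit tangent vector $v$ satisfies
\begin{equation}\label{eq:hessian}
 \nabla^2u(v,v)=-1-\langle F-c,A(v,v)\rangle\le-1+|F-c|\le-u .
\end{equation}
Let $\phi_t$ be the flow of $\nabla u$. It exists for all $t\in\R$, since it is lifted from $M$.

Parametrize a nonconstant forward trajectory from $K$ by arclength, and put $w=|\nabla u|$. Along it we have $u>0$, $u'=w>0$, and $w'\le-u$ by \eqref{eq:hessian}. Hence
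\[
 \left(\arctan\frac uw\right)'=\frac{w^2-uw'}{u^2+w^2}\ge1 .
\]
As $\arctan(u/w)$ takes values in $(0,\pi/2)$, the trajectory has length at most $\pi/2$. Every forward trajectory from $K$ therefore converges to a critical point at which $u>0$. By \eqref{eq:hessian}, this point is a nondegenerate local maximum, so it attracts a neighborhood of itself uniformly. By compactness of $K$, the limits form a finite set $E$, and $\phi_t(K)$ lies in any given neighborhood of $E$ for large $t$.

Now let $\Gamma$ be a loop with $d(K,\Gamma)>\pi/2$. It misses $E$ and every $\phi_t(K)$ with $t\ge0$. Since $m\ge3$, the manifold $\Mt\setminus E$ is simply connected, so $\Gamma$ bounds a singular disk $D$ in it. For large $T$, this disk misses $\phi_T(K)$. The loops $\phi_{-t}(\Gamma)$, $0\le t\le T$, followed by the disk $\phi_{-T}(D)$, contract $\Gamma$ in $\Mt\setminus K$.
\end{proof}

For $a,b\in\Mt$, define the compact set
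\[
 K(a,b)=\{y\in\Mt:\ d(y,a)=d(y,b)=\pi\}.
\]

\begin{proposition}\label{prop:bridge}
Suppose that a geodesic of length $\pi$ joins $a$ to $b$ in $\Mt$, and that some loop encircles $K(a,b)$. Then $F$ maps the geodesic to a unit semicircle, and $|F(a)|=\rho$.
\end{proposition}

\begin{proof}
Put $p=F(a)$ and $q=F(b)$, and let $x\in F(K(a,b))$. By Lemma~\ref{lem:bow}, the three points $p,q,x$ have mutual distances at least $2$. Suppose that the conclusion fails. Then $|p-q|>2$ or $|p|<\rho$. If $m=2$, this gives
\begin{align*}
 |p+q+x|^2&=3\bigl(|p|^2+|q|^2+|x|^2\bigr)-|x-p|^2-|x-q|^2-|p-q|^2\\
 &<9\rho^2-12=0,
\end{align*}
which is absurd. If $m\ge3$, it gives
\begin{align*}
 \Bigl|x+\frac{p+q}2\Bigr|^2
 &=2|x|^2+|p|^2+|q|^2-\frac{|x-p|^2+|x-q|^2}2-\frac{|p-q|^2}4\\
 &<4\rho^2-5=1 .
\end{align*}
Thus $F(K(a,b))$ lies in the open unit ball about $-(p+q)/2$, contrary to Lemma~\ref{lem:unlink}.
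\end{proof}

\section{Systolic geodesics and linking}\label{sec:systole}

\subsection{Geometric setup and notation}

A \emph{torsion loop} in $M$ is a loop representing a nontrivial element of finite order in $\pi_1(M)$. This property depends only on the free homotopy class, so it is shared by all uniformly close loops. By the Arzel\`a--Ascoli theorem, there is a torsion loop of least length $\ell>0$. Every torsion loop of length $\ell$ is a smooth closed geodesic, which we call \emph{systolic}. For $M=\RP^m$, the number $\ell$ is the usual systole.

The image of a systolic geodesic has curvature at most one, so Fenchel's theorem gives $\ell\ge2\pi$. If $\sigma\ne1$ is a deck transformation of finite order, then a path from $y$ to $\sigma y$ projects to a torsion loop. Hence
\begin{equation}\label{eq:displacement}
 d(y,\sigma y)\ge\ell\ge2\pi\qquad\text{for all }y\in\Mt .
\end{equation}
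In particular, a lift of a systolic geodesic minimizes on every interval of length $\ell$.

\subsection{Linking along a systolic geodesic}

\begin{proposition}\label{prop:link}
Let $\gamma:\R\to\Mt$ be a lift of a systolic geodesic, and put $a=\gamma(0)$ and $b=\gamma(\pi)$. There is a loop that encircles $K(a',b')$ for all $(a',b')$ sufficiently close to $(a,b)$.
\end{proposition}

\begin{proof}
We have $\gamma(t+\ell)=\tau\gamma(t)$ for a deck transformation $\tau$ of finite order $n\ge2$. Let $\Gamma$ be the loop $\gamma|_{[0,n\ell]}$. The points
\[
 a,\ b,\ \tau a,\ \tau b,\ \dots,\ \tau^{n-1}a,\ \tau^{n-1}b
\]
divide $\Gamma$ into arcs $I$ whose lengths $|I|$ are alternately $\pi$ and $\ell-\pi$. In both cases $|I|\le\ell-\pi$. Every arc other than $I_0=\gamma|_{[0,\pi]}$ has an endpoint $p=\tau^ka$ or $p=\tau^kb$ with $0<k<n$. For each such point $p$ and each $y\in\Mt$, \eqref{eq:displacement} gives
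\begin{equation}\label{eq:far}
 d(y,p)\ge\ell-\max\{d(y,a),d(y,b)\}.
\end{equation}

\emph{Distance.} Let $y\in K(a,b)$. By \eqref{eq:far}, the endpoints $p,q$ of any arc $I$, including $I_0$, can be ordered so that $d(y,p)\ge|I|$ and $d(y,q)\ge\pi$. For $z\in I$, it follows that
\[
 |I|+\pi\le d(y,p)+d(y,q)\le2d(y,z)+|I| .
\]
Thus $d(y,z)\ge\pi/2$. At equality, $z$ would be interior to $I$, and a shortest geodesic from $y$ to $z$ would remain minimizing when continued along $I$ in either direction. This is impossible, since at least one of the two continuations has a corner. Hence $d(K(a,b),\Gamma)>\pi/2$.

\emph{Winding.} The zero set of the map
\[
 Z_{a,b}:\Mt\to\R^2,\qquad Z_{a,b}(y)=\bigl(\pi-d(y,a),\ \pi-d(y,b)\bigr),
\]
is $K(a,b)$. On $I_0$ we have $Z_{a,b}(\gamma(t))=(\pi-t,t)$, which crosses the open positive quadrant from one axis to the other. No other arc $I$ has a point $y$ mapped into this quadrant, because \eqref{eq:far} would give $d(y,p)>\ell-\pi\ge|I|$ for an endpoint $p$ of $I$. So $Z_{a,b}\circ\Gamma$ winds once around the origin.

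\emph{Stability.} As $(a',b')\to(a,b)$, the maps $Z_{a',b'}$ converge uniformly to $Z_{a,b}$. For $(a',b')$ close to $(a,b)$, the map $Z_{a',b'}$ therefore has no zero on the compact set $\{y:d(y,\Gamma)\le\pi/2\}$, and $Z_{a',b'}\circ\Gamma$ still winds once. Hence $\Gamma$ encircles $K(a',b')$.
\end{proof}

\subsection{From one geodesic to all geodesics}

\begin{proposition}\label{prop:circles}
Every geodesic of $M$ is systolic and is mapped by $F$ to a circle of radius one. Moreover, $|F|\equiv\rho$.
\end{proposition}

\begin{proof}
For $v$ in the unit tangent bundle $SM$, let $\gamma_v$ be the geodesic with $\dot\gamma_v(0)=v$. Put
\begin{align*}
 \mathcal S&=\{v\in SM:\ \gamma_v|_{[0,\ell]}\text{ is a torsion loop}\},\\
 \mathcal C&=\{v\in SM:\ F\circ\gamma_v|_{[0,\pi]}\text{ is a unit semicircle and }|F(\gamma_v(0))|=\rho\}.
\end{align*}
The set $\mathcal S$ is nonempty, closed, and invariant under the geodesic flow. By Propositions~\ref{prop:link} and~\ref{prop:bridge}, it lies in the interior of $\mathcal C$. Since $SM$ is connected, it suffices to show that $\mathcal S$ is open.

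Let $v\in\mathcal S$. For $w$ close to $v$, we have $\dot\gamma_w(t)\in\mathcal C$ for all $t\in[0,\ell]$. Overlapping circular arcs lie on the same circle, so $F\circ\gamma_w|_{[0,\ell]}$ runs along a single unit circle at unit speed. Taking $w=v$ shows that $\ell\in2\pi\mathbb Z$. Consequently $F(\gamma_w(\ell))=F(\gamma_w(0))$ for all $w$ close to $v$. Both $\gamma_w(\ell)$ and $\gamma_w(0)$ lie in a neighborhood of $\gamma_v(0)$ on which $F$ is injective, so they coincide. Thus $\gamma_w|_{[0,\ell]}$ is a loop uniformly close to $\gamma_v|_{[0,\ell]}$, and $w\in\mathcal S$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Keep the normalization \eqref{eq:normalization}, and let $\gamma$ be any geodesic of $\Mt$. By Proposition~\ref{prop:circles}, the curve $x=F\circ\gamma$ satisfies $x'''=-x'$. The normal part of this equation is $(\nabla_{\dot\gamma}A)(\dot\gamma,\dot\gamma)=0$. By the Codazzi equation $\nabla A$ is totally symmetric, so $\nabla A=0$. The Gauss equation then shows that the curvature tensor is parallel.

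An eigenvalue $\lambda$ of the Jacobi operator on $\dot\gamma^\perp$ therefore gives a Jacobi field $jW$, where $W$ is a parallel unit field orthogonal to $\dot\gamma$ and
\[
 j''+\lambda j=0,\qquad j(0)=0,\qquad j'(0)=1 .
\]
Since $F(\exp_y(2\pi v))=F(y)$ for all unit vectors $v\in T_y\Mt$, we have $j(2\pi)=0$. Since $\gamma$ minimizes on $[0,2\pi]$, the function $j$ has no zero in $(0,2\pi)$. Hence $\lambda=1/4$, and $\Mt$ is the round sphere of radius two.

Identify $\Mt$ with the unit sphere $S^m$ by scaling. Points $p,q\in S^m$ at angle $\theta$ are joined in $\Mt$ by a geodesic of length $2\theta$, whose image lies on a unit circle. So $|F(p)-F(q)|=2\sin\theta$, which vanishes only for $q=\pm p$. A nontrivial deck transformation preserves $F$ and has no fixed point, so it is the antipodal map. Thus $M=\RP^m$. Since $|F|\equiv\rho$, we also have
\begin{equation}\label{eq:gram}
 \langle F(p),F(q)\rangle=\rho^2-2+2\langle p,q\rangle^2 .
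\end{equation}
For an orthonormal basis $e_0,\dots,e_m$ of $\R^{m+1}$, this gives
\[
 0\le\Bigl|\sum_iF(e_i)\Bigr|^2=(m+1)^2\Bigl(\rho^2-\frac{2m}{m+1}\Bigr).
\]
Therefore $m\in\{2,3\}$, and in both cases $\rho^2=2m/(m+1)$. Now \eqref{eq:gram} reads
\[
 \rho^{-2}\langle F(p),F(q)\rangle
 =\frac{m+1}m\Bigl(\langle p,q\rangle^2-\frac1{m+1}\Bigr)
 =\langle V_m([p]),V_m([q])\rangle .
\]
The vectors $V_m([p])$ span $\Sym_0(m+1)$, so $V_m([p])\mapsto F(p)/\rho$ extends to a linear isometric embedding. The original immersion $F/\rho$ is thus congruent to $V_m$.
\end{proof}

From here on, $F$ again takes values in the unit ball.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\in\{2,3\}$ we have $\pi_1(\RP^m)=\mathbb Z/2$ and $\rho^2=2m/(m+1)$. By Theorem~\ref{thm:torsion}, either $\kappa(F)^2>2m/(m+1)$ or $F$ is congruent to $V_m$. It remains to compute $\kappa(V_m)$. For orthonormal $p,q$, formula \eqref{eq:veronese} gives
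\[
 V_m([p\cos t+q\sin t])=\text{const}
 +\sqrt{\frac{m+1}{2m}}\left(\cos2t\,\frac{pp^{\mathsf T}-qq^{\mathsf T}}{\sqrt2}
 +\sin2t\,\frac{pq^{\mathsf T}+qp^{\mathsf T}}{\sqrt2}\right).
\]
So the induced metric is round, and its geodesics are mapped to circles of radius $\sqrt{(m+1)/(2m)}$. Hence $\kappa(V_m)^2=2m/(m+1)$.
\end{proof}

The two remaining results also use the conformal metric of Chodosh and Li \cite[proof of Proposition~2]{ChodoshLi}. For completeness, we include a version of their computation.

\begin{lemma}\label{lem:conformal}
Let $M^m$ be closed, $m\ge2$, and let $F:M\looparrowright\ball$ satisfy $\kappa^2=\kappa(F)^2\le3/2$. Then $\widehat g=e^{-3|F|^2}g$ has nonnegative sectional curvature. The curvature is positive if $\kappa^2<3/2$.
\end{lemma}

\begin{proof}
Write $F=F^\top+F^\perp$ for the tangential and normal parts. The function $f=|F|^2/2$ has $\nabla f=F^\top$ and $\nabla^2f=g+\langle F,A\rangle\ge(1-\kappa)g$. The derivative of $\psi=f+|\nabla f|^2$ along $\nabla f$ is thus at least $(3-2\kappa)|\nabla f|^2$. It follows that $\nabla f=0$ at a maximum of $\psi$, so $\psi\le1/2$.

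Let $e_1,e_2$ be an orthonormal basis of a tangent plane $P$, and put $h=A(e_1,e_1)+A(e_2,e_2)$. By the Gauss equation, the mean of $|A(v,v)|^2$ over the unit circle of $P$ is $\frac38|h|^2-\frac12\sec_g(P)$. Hence $\sec_g(P)\ge\frac34|h|^2-2\kappa^2$. The conformal change formula now gives
\begin{align*}
 e^{-3|F|^2}\sec_{\widehat g}(P)
 &\ge\sec_g(P)+6+3\langle F^\perp,h\rangle-9|F^\top|^2\\
 &\ge6-2\kappa^2-3|F^\perp|^2-9|F^\top|^2
 =6-2\kappa^2-6\psi\ge3-2\kappa^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $\pi_1(M)$ is finite and $\kappa(F)^2\le3/2$, then $F$ is congruent to $V_3$ by Theorem~\ref{thm:torsion}, so $\kappa(F)^2=3/2$. If $\pi_1(M)$ is infinite, Lemma~\ref{lem:conformal} and the Bonnet--Myers theorem rule out $\kappa(F)^2<3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Suppose that $\kappa(F)^2\le3/2$. If $\pi_1(X)$ has torsion, then $X\cong\RP^3$ by Theorem~\ref{thm:torsion}. Assume therefore that $\pi_1(X)$ is torsion-free.

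As in \cite{ChowWan}, we apply Hamilton's theorem to the metric of Lemma~\ref{lem:conformal}: a closed three-manifold with nonnegative Ricci curvature is diffeomorphic to a quotient of $S^3$, $S^2\times\R$, or $\R^3$ by a freely acting group of standard isometries \cite[Theorem~1.2]{Hamilton}. In the first case $\pi_1(X)$ is finite and torsion-free, so $X\cong S^3$. In the second case the closed orientable quotients are $S^2\times S^1$ and $\RP^3\mathbin{\#}\RP^3$ \cite[Section~4]{Scott}, and the fundamental group of the latter has torsion. In the third case $T^3$ covers $X$ by Bieberbach's theorem. This is impossible, because every immersion of $T^3$ into a unit ball has $\kappa^2\ge9/5$ \cite{PetruninTori}. If $\kappa(F)^2<3/2$, then Corollary~\ref{cor:all} leaves only $S^3$.

Conversely, the unit sphere has $\kappa=1$, and $\kappa(V_3)^2=3/2$. For $S^2\times S^1$, use the immersion
\[
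 (x,t)\longmapsto\bigl(\sqrt{2/3}\,e^{it}x,\ \sqrt{1/3}\,e^{2it}\bigr)\in\mathbb C^3\times\mathbb C
\]
of \cite[(3)]{ChodoshLi}, which induces the metric $\frac23g_{S^2}+2\,dt^2$. Along a geodesic with $|x'|=\alpha$ and $t'=\beta$, we have $\frac23(\alpha^2+3\beta^2)=1$. The squared acceleration of its image is $\frac23(\alpha^2+3\beta^2)^2=3/2$.
\end{proof}

\end{document}
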